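\documentclass[12pt,twoside]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Geometric characterization of Smirnov domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize Smirnov domains, which are the domains where the
Szeg\H{o} kernel method converges to the conformal mapping, in terms
of distances and lengths on the boundary. A rectifiable Jordan curve
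bounds a Smirnov domain if and only if the geometric mean of its
length densities around the Fekete points tends to one. For any such
curve, this mean converges, and its limit gives the mass of the
singular factor in the derivative of the Riemann map. We also show
that no criterion can be invariant under smooth, or even linear,
changes of variable. Every rectifiable Jordan domain is carried onto a
Smirnov domain by a generic $C^1$ perturbation of the identity, and
the only $C^1$ diffeomorphisms that preserve the Smirnov class are
conformal or anticonformal.
\\
\\
{\bf Keywords.} Smirnov domain, conformal mapping, Szeg\H{o} kernel,
Fekete points, harmonic measure.
\\
\\
{\bf 2020 MSC.} Primary 30C35, 30C85; Secondary 30C40, 30C62, 30E10.
\end{abstract}

\section{Smirnov domains and the length of the boundary in small
disks}

Let $G$ be a bounded Jordan domain whose boundary $L$ has finite
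length $l$, and let $s$ be the arclength measure on $L$. Fix
$\zeta\in G$. Let $\varphi$ map $G$ conformally onto the unit disk
$D$, with $\varphi(\zeta)=0$ and $\varphi'(\zeta)>0$, and put
$\psi:=\varphi^{-1}$. The Szeg\H{o} kernel method seeks to recover
$\varphi$ from the polynomials $p_k$ orthonormal with respect to
$s/l$. Pritsker \cite{Pr} proved that the approximants
\begin{equation} \label{1.1}
J_{2n+1}(z):=\frac{2\pi}{l\sum_{k=0}^n|p_k(\zeta)|^2}
\int_\zeta^z\Big(\sum_{k=0}^n\overline{p_k(\zeta)}\,p_k(t)\Big)^2dt
\end{equation}
tend to $\varphi$ uniformly on $\overline G$ if $G$ is a Smirnov
domain. This class, introduced by Smirnov \cite{Sm} in 1928, also
governs the density of polynomials in the spaces $E_p(G)$
\cite[Chap.~10]{Du}, and it appears in rigidity theorems for
overdetermined boundary problems \cite{KLT}, \cite{Zh}. Its definition
is analytic. The problem of finding a geometric description is an old
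one, and it is recalled as open in \cite{Pr} (see \cite{Du2} for the
history of the class). Our goal is to give such a description, and to
show how sensitive any description has to be.

Since $\psi'$ is a zero-free function in $H^1(D)$, we have
\begin{equation} \label{1.2}
\log|\psi'|=P[\log|\psi'|]-P[\mu]\quad\mbox{in } D,
\end{equation}
where $P$ denotes the Poisson integral and $\mu\ge0$ is a singular
measure on the circle. We call its total mass
\[
m=m(G,\zeta):=\frac1{2\pi}\int_0^{2\pi}\log|\psi'(e^{i\theta})|\,
d\theta-\log|\psi'(0)|
\]
the {\it defect} of $G$. By definition, $G$ is a Smirnov domain if
$m=0$, and this does not depend on $\zeta$. Szeg\H{o}'s extremal
theorem, together with Walsh's theorem on uniform polynomial
approximation, gives (cf. \cite[Chap.~XVI]{Sz})
\begin{equation} \label{1.3}
e^m=\frac{\varphi'(\zeta)}{2\pi}\,
\inf_p\frac{1}{|p(\zeta)|^2}\int_L|p|^2\,ds,
\end{equation}
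where $p$ runs over the polynomials with $p(\zeta)\ne0$. Equivalently,
\begin{equation} \label{1.4}
\lim_{n\to\infty}J_{2n+1}'(\zeta)=e^{-m}\varphi'(\zeta).
\end{equation}

Domains with $m>0$ were discovered by Keldysh and Lavrentiev
\cite{KL}. Simpler examples come from the work of Duren, Shapiro and
Shields \cite{DSS} and Kahane \cite{Ka}. Sufficient conditions for
$m=0$ were given by Lavrentiev (chord-arc curves) and Zinsmeister
(Ahlfors-regular curves), see \cite[Chap.~7]{Po}, and by Tumarkin
\cite{Tu}, Shapiro \cite{Sh} and Makarov \cite{Ma}. The necessary and
sufficient conditions known to us are analytic, such as \eqref{1.4} or
the $A$-integral representation of $\log\psi'$ in \cite{KP}.

Let $B(x,r)$ be the closed disk with center $x$ and radius $r$. Define
the length density of $L$ and its maximal function by
\[
\Theta(x,r):=\frac{s(B(x,r))}{2r},\qquad
M(x):=\sup_{r>0}\Theta(x,r),\qquad x\in L.
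\]
Note that $\Theta(x,r)\ge1$ unless $L\subset B(x,r)$, and that $L$ is
Ahlfors-regular precisely when $M$ is bounded. We first express the
defect through the distribution of $M$ with respect to the harmonic
measure $\omega$ of $G$ at $\zeta$.

\begin{theorem} \label{thm1.1}
For any Jordan domain $G$ with rectifiable boundary $L$,
\begin{equation} \label{1.5}
\lim_{t\to\infty}t\,\omega\big(\{x\in L:M(x)>e^t\}\big)=m(G,\zeta).
\end{equation}
\end{theorem}

The theorems of Lavrentiev and Zinsmeister correspond to the case where
the set in \eqref{1.5} is empty for large $t$.

Our main result makes no reference to harmonic measure, conformal
mappings or analytic functions. We say that $z_1,\ldots,z_n\in L$ are
{\it Fekete points} if they maximize the product
\begin{equation} \label{1.6}
V(z_1,\ldots,z_n):=\prod_{1\le i<j\le n}
\frac{|z_i-z_j|}{|z_i-\zeta|\,|z_j-\zeta|}.
\end{equation}
An inversion centered at $\zeta$ turns them into the usual Fekete
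points of the inverted curve.

\begin{theorem} \label{thm1.2}
Let $G$ be any Jordan domain with rectifiable boundary $L$. For each
$n\ge2$, choose Fekete points $z_1,\ldots,z_n\in L$, and let
$\rho_j:=\min_{i\ne j}|z_i-z_j|$. Then
\begin{equation} \label{1.7}
\lim_{n\to\infty}\Big(\prod_{j=1}^n\Theta(z_j,2\rho_j)\Big)^{1/n}
=e^{m(G,\zeta)}.
\end{equation}
\end{theorem}

These two theorems, together with \eqref{1.4} and
\cite[Theorem~1.1]{Pr}, give the following characterization.

\begin{theorem} \label{thm1.3}
For a Jordan domain $G$ with rectifiable boundary, the following
conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is a Smirnov domain;
\item[\rm(ii)] $J_{2n+1}\to\varphi$ uniformly on $\overline G$;
\item[\rm(iii)] $\omega(\{M>e^t\})=o(1/t)$ as $t\to\infty$;
\item[\rm(iv)] the geometric mean of the densities
$\Theta(z_j,2\rho_j)$ at the Fekete points tends to $1$ as
$n\to\infty$.
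\end{enumerate}
\end{theorem}

Condition (iv) is stated entirely in terms of distances and lengths.
It does rely on an extremal configuration, whose limiting distribution
is $\omega$, and so it is harder to check than Ahlfors regularity. The
next section shows that the sensitivity of this condition to the exact
Euclidean distances cannot be avoided.

\section{Smooth images of Smirnov domains}

Jones and Smirnov \cite{JS} proved that the exterior of the domain of
Duren, Shapiro and Shields is a Smirnov domain. A criterion must
therefore distinguish the two sides of $L$, which is the role of
$\zeta$ in \eqref{1.6}. Since quasicircles admit bi-Lipschitz
reflections, their result also shows that these particular non-Smirnov
domains have bi-Lipschitz images in the Smirnov class. We prove that
{\it every} domain has such an image, under a $C^1$ diffeomorphism as
close to the identity as we please.

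Consider the Banach space of $C^1$ functions $f:\C\to\C$ with finite
norm $\|f\|:=\max(\sup|f|,\Lip f)$, and let $\cU$ be its open unit
ball. If $f\in\cU$, then $F(z)=z+f(z)$ is a $C^1$ diffeomorphism of
the plane.

\begin{theorem} \label{thm2.1}
Let $G$ be any Jordan domain with rectifiable boundary. The functions
$f\in\cU$ for which $z+f(z)$ maps $G$ onto a Smirnov domain form a
dense $G_\delta$ subset of $\cU$.
\end{theorem}

Thus if a property is preserved by $C^1$ diffeomorphisms of the plane
and holds for all Smirnov domains, then it holds for all rectifiable
Jordan domains. The proof uses a random change of variable. This idea
was applied to Fourier series by Kozma and Olevskii \cite{KO}, but our
mechanism is different. A point chosen according to harmonic measure
can carry only a bounded amount of information about the random map,
while a persistent singular factor would force it to carry an
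unbounded amount.

The Smirnov class is not invariant even under linear maps.

\begin{theorem} \label{thm2.2}
There is a rectifiable Jordan domain $G_0$, not of Smirnov type, such
that $F(G_0)$ is a Smirnov domain for every $C^1$ diffeomorphism $F$
of a neighborhood of $\overline{G_0}$ with $F_zF_{\bar z}\ne0$ on
$\partial G_0$. In particular, this holds for every invertible real
linear map that is not a similarity.
\end{theorem}

Suppose that a $C^1$ diffeomorphism $F$ of a domain $U$ is neither
conformal nor anticonformal. Then both complex partial derivatives of
$F^{-1}$ are nonzero in some disk. If $G_1$ is a small similar copy of
$G_0$ in this disk, then $F^{-1}(G_1)$ is a Smirnov domain whose image
is not. On the other hand, a conformal or anticonformal map of a
neighborhood of $\overline G$ preserves the defect, because it adds a
bounded harmonic function to $\log|\psi'|$. This proves the following
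result.

\begin{theorem} \label{thm2.3}
A $C^1$ diffeomorphism of a plane domain $U$ maps all Smirnov domains
$G$ with $\overline G\subset U$ onto Smirnov domains if and only if it
is conformal or anticonformal.
\end{theorem}

\section{Proofs}

Positive constants $c$ and $C$ may depend on $G$ and $\zeta$, and
$a\asymp b$ means that $c\le a/b\le C$. We write $d(z):=\dist(z,L)$,
$h:=\log|\varphi'|$ and $\omega':=d\omega/ds$. The measures $\omega$
and $s$ are mutually absolutely continuous, and $h$ has boundary
values $\log(2\pi\omega')\in L^1(\omega)$. By \eqref{1.2}, $h$ is the
sum of the Poisson integral of these values and the nonnegative
function $P[\mu]\circ\varphi$. In particular,
\begin{equation} \label{3.1}
m=h(\zeta)-\int_L\log(2\pi\omega')\,d\omega.
\end{equation}
Let $g:=-\log|\varphi|$ in $G$, and $g:=0$ elsewhere. Koebe's theorem
gives $de^h\le1$ in $G$, and
\begin{equation} \label{3.2}
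g\asymp d\,e^h
\end{equation}
in the part of $G$ where $g$ is bounded by a fixed constant.

Fix $r_0>0$ such that $g\le1$ on $\{d\le4r_0\}$, and put
$g^*(x,r):=\max_{B(x,r)}g$. We use Beurling's projection theorem
\cite[Chap.~III]{GM} in the following form. If $x\in L$ and
$z\in G\cap B(x,R)$, then Brownian motion started at $z$ reaches
$\partial B(x,R)$ before $L$ with probability at most
\begin{equation} \label{3.3}
\frac4\pi\arctan\sqrt{|z-x|/R}.
\end{equation}
For $x\in L$ and $r\le r_0$, we have
\begin{equation} \label{3.4}
\omega(B(x,r))\le Cg^*(x,2r),\qquad g^*(x,r)\le C\omega(B(x,6r/5)).
\end{equation}
The first inequality follows from Jensen's formula, as $g$ is
subharmonic in $\C\setminus\{\zeta\}$ with Riesz measure $\omega$. For
the second, note that the harmonic measure of $L\cap B(x,6r/5)$ at any
$z\in G\cap B(x,r)$ is at least $c$ by \eqref{3.3}, and at most
$C\omega(B(x,6r/5))/g(z)$ by Harnack's inequality in $D$. Since
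\eqref{3.3} also gives $g^*(x,r)\le C(r/R)^{1/2}g^*(x,R)$, it follows
that
\begin{equation} \label{3.5}
\omega(B(x,r))\le C(r/R)^{1/2}\,\omega(B(x,R)),\qquad
x\in L,\quad r\le R\le r_0.
\end{equation}

\medskip
{\bf Proof of Theorem \ref{thm1.1}.} Let $W$ be Brownian motion
started at $\zeta$, and let $\tau$ be its exit time from $G$. For
$t>h(\zeta)$, denote by $A_t$ the event that $h(W)$ reaches $t$ before
time $\tau$, and by $p(t)$ its probability. The process $h(W)$
converges almost surely to the boundary value $h(W_\tau)$, so that
$p(t)\to0$. When stopped at the level $t$, it lies below $t$ and above
the uniformly integrable martingale generated by the Poisson integral
of $-|h|$. Therefore
\[
h(\zeta)=t\,p(t)+\E\big[h(W_\tau)(1-1_{A_t})\big],
\]
and \eqref{3.1} gives
\begin{equation} \label{3.6}
\lim_{t\to\infty}t\,p(t)=m.
\end{equation}
This is an instance of a known formula for local martingales, which
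goes back to Az\'ema, Gundy and Yor \cite{AGY}.

We first prove the upper bound in \eqref{1.5}. Let $G_t$ be the
component of $\{h<t\}$ containing $\zeta$. It is simply connected by
the maximum principle. Let $g_t$ and $\omega_t$ be its Green function
and harmonic measure at $\zeta$. By \eqref{3.2}, we have $g_t\le g\le
Ce^td$ in $G_t\cap\{d\le4r_0\}$. Jensen's formula for $g_t$ now gives
$\omega_t(B(x,r))\le Ce^tr$ for $x\in L$ and $r\le r_0$. Hence, if a
Borel set $E\subset L$ is covered by such disks with radii $r_i$, then
\[
\omega(E)\le p(t)+\omega_t(E)\le p(t)+Ce^t\sum_i r_i.
\]
By Vitali's lemma, the set $\{M>t^2e^t\}$ has such a cover with $\sum
r_i\le Ct^{-2}e^{-t}$, for large $t$. Its harmonic measure is
therefore at most $p(t)+Ct^{-2}$. In view of \eqref{3.6}, the upper
limit in \eqref{1.5} does not exceed $m$.

For the lower bound, fix $\eps\in(0,1)$ and let $t$ be large. On
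$A_t$, let $z$ be the first point of the path with $h(z)=t$, so that
$d(z)\le e^{-t}$. By \eqref{3.3} and the strong Markov property, the
exit point $x=W_\tau$ satisfies $|x-z|\le(t+1)d(z)$ with conditional
probability at least $1-Ct^{-1/2}$. In that case, \eqref{3.4} and
\eqref{3.2} give, for $r=2t\,d(z)$,
\[
\omega(B(x,r))\ge c\,g(z)\ge c\,e^t\,r/t.
\]
Thus either $M(x)>e^{(1-\eps)t}$, or $x$ belongs to the set $H$ of
those points of $L$ for which $\omega(B(x,r))>e^{\eps t/2}s(B(x,r))$
with some $r$. Besicovitch's covering theorem gives $s(H)\le
Ce^{-\eps t/2}$. Since $\log\omega'\in L^1(\omega)$,
\[
\omega(H)\le e^{\eps t/4}s(H)+\omega(\{\omega'>e^{\eps t/4}\})=o(1/t).
\]
It follows that $\omega(\{M>e^{(1-\eps)t}\})\ge(1-o(1))\,p(t)-o(1/t)$.
The lower limit in \eqref{1.5} is then at least $(1-\eps)m$, and we
let $\eps\to0$. \db

{\bf Proof of Theorem \ref{thm1.2}.} We say that a sequence of random
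variables $Y^{(n)}$ has {\it excess} $m$ if
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\big|\E(Y^{(n)}-T)^+-m\big|=0.
\]
The inequality $(y+y'-2T)^+\le(y-T)^+ +(|y'|-T)^+$ shows that adding a
uniformly integrable sequence does not change the excess. We regard
$j$ as uniformly distributed on $\{1,\ldots,n\}$, assume that $n$ is
large, and usually omit $n$ from the notation. We shall prove that
$\log\Theta(z_j,2\rho_j)$ has excess $m$ and tends to zero in
probability.

Let $K_n:=\{g\ge1/n\}$, and let $\omega_n$ be the harmonic measure of
its interior at $\zeta$. Define
\[
\delta(z):=d(z)+\dist(z,K_n),\qquad X(z):=\log\frac1{n\delta(z)},
\qquad z\in\C.
\]
The function $\delta$ is positive and $2$-Lipschitz, and
$\max_L\delta\to0$. On $\partial K_n$ we have $X=h+O(1)$ by
\eqref{3.2}. On the circles $|w|=e^{-1/n}$, the Poisson integral of
the boundary values of $h\circ\psi$ converges in $L^1$, while $P[\mu]$
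is nonnegative, has mean $m$, and tends to zero almost everywhere.
Hence
\begin{equation} \label{3.7}
X\mbox{ has excess $m$ with respect to }\omega_n,\qquad
\int|X|\,d\omega_n\le C.
\end{equation}

{\it Step 1: two area estimates.} We claim that
\begin{equation} \label{3.8}
\int_{\{d\le r_0\}}\frac{dA}{\delta^2}\le Cn,\qquad
\int_{\{X>T\}}\frac{dA}{\delta^2}\le\frac{Cn}T,\quad T\ge1.
\end{equation}
Ancona \cite{An} proved the Hardy inequality
\[
\int_\Omega\frac{u^2\,dA}{\dist(\cdot,\partial\Omega)^2}\le
16\int_\Omega|\nabla u|^2\,dA,\qquad u\in W^{1,2}_0(\Omega),
\]
for simply connected domains $\Omega\subsetneq\C$. Put
$v:=\min(ng,1)$, and let $b$ be a Lipschitz function supported in
$\{d\le2r_0\}$. Apply the inequality to $bv$ in $G$, and to $b(1-v)$
in the complement of $K_n$. In the second case we first make the
inversion $1/(z-\zeta)$, which is bi-Lipschitz on $\{d\le2r_0\}$.
Adding the results, we obtain
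\begin{equation} \label{3.9}
\int\frac{b^2}{\delta^2}\,dA\le
C\int\big(b^2|\nabla v|^2+|\nabla b|^2\big)\,dA.
\end{equation}
In the coordinates $\varphi(z)=e^{-y+i\theta}$, the measure $|\nabla
v|^2dA$ equals $n^2\,dy\,d\theta$ on $0<y<1/n$. Its mass is $2\pi n$,
so that a fixed cutoff function $b$ gives the first estimate. Next, we
have $X\le h+\log(1/(ny))+C$ for $0<y<1/n$ by \eqref{3.2}, and the
circular means of $|h\circ\psi|$ are bounded. Thus $\int X^+|\nabla
v|^2dA\le Cn$. The second estimate follows from \eqref{3.9} with
$b=\min(1,(2X/T-1)^+)$, because $b^2\le2X^+/T$ and $|\nabla b|\le
4/(T\delta)$.

{\it Step 2: separation of the Fekete points.} By extremality, the
rational function
\[
R_j(z):=\prod_{i\ne j}\frac{(z-z_i)(z_j-\zeta)}{(z_j-z_i)(z-\zeta)}
\]
satisfies $|R_j|\le R_j(z_j)=1$ on $L$. The maximum principle gives
$\log|R_j|\le ng$ in $\C$, and then Jensen's formula gives
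\begin{equation} \label{3.10}
\log(r/\rho_j)\le n\,g^*(z_j,r),\qquad r\le r_0.
\end{equation}
Taking $r=\delta_j:=\delta(z_j)$, we see that $\rho_j\ge\delta_j/e$.

{\it Step 3: an energy estimate.} We use the classical device of
spreading point charges over circles. Let $\nu$ be the sum of the
uniform probability measures on the circles $|z-z_j|=\delta_j/6$.
These circles bound disjoint disks outside $K_n$, and
$X=X(z_j)+O(1)$ on the $j$th of them. Consider the energy
\[
{\cal E}:=-\iint\log|z-w|\,d(\nu-n\omega_n)(z)\,d(\nu-n\omega_n)(w).
\]
Since $\nu-n\omega_n$ has total mass zero, $2\pi{\cal E}$ is the
Dirichlet integral of its potential. Therefore
\begin{equation} \label{3.11}
\Big|\int u\,d(\nu-n\omega_n)\Big|\le{\cal E}^{1/2}\,\|\nabla u\|_{L^2(\C)}
\end{equation}
for all Lipschitz functions $u$ with compact support.

Put $a:=\log|\psi'(0)|=\int\log|x-\zeta|\,d\omega(x)$. We have
\[
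\int\log|z-w|\,d\omega_n(w)=\log|z-\zeta|\quad\mbox{if }g(z)\le1/n,
\]
and $\int\log|z-\zeta|\,d\omega_n(z)=a-1/n$. Expanding the energy, we
find
\[
{\cal E}=-2\log V-n^2a+n-\sum_j\log(\delta_j/6)+2\sum_j\log|z_j-\zeta|,
\]
where $V$ is the maximum of \eqref{1.6}. The product \eqref{1.6} is
the modulus of the Vandermonde determinant in the variables
$1/(z_j-\zeta)$. Integrating its square against
$\omega\times\cdots\times\omega$, we get
$V^2\ge n!\prod_{i=0}^{n-1}\|P_i\|^2_{L^2(\omega)}$, where $P_i$ is
the monic orthogonal polynomial of degree $i$ in $1/(x-\zeta)$. For
any $w\in\C$, subharmonicity gives
\[
\int\log\Big|\frac1{x-\zeta}-w\Big|\,d\omega(x)
=-a+\int\log|1-w(x-\zeta)|\,d\omega(x)\ge-a.
\]
Thus $\|P_i\|_{L^2(\omega)}\ge e^{-ia}$ and $2\log V\ge\log
n!-n(n-1)a$, so that
\[
{\cal E}\le\sum_jX(z_j)+Cn.
\]
The function $u=(X-T)^+$ has Dirichlet integral at most $Cn/T$, by
\eqref{3.8}. With $T=1$, \eqref{3.7} and \eqref{3.11} give
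$\sum_jX^+(z_j)\le Cn+C({\cal E}n)^{1/2}$. Consequently,
\begin{equation} \label{3.12}
{\cal E}\le Cn,\qquad \sum_jX^+(z_j)\le Cn.
\end{equation}
For general $T\ge1$, we now have
\[
\Big|\frac1n\int(X-T)^+d\nu-\int(X-T)^+d\omega_n\Big|\le CT^{-1/2}.
\]
Hence $X(z_j)$ has excess $m$, by \eqref{3.7}. It also follows from
\eqref{3.11} and \eqref{3.12} that the normalized counting measures of
the Fekete points converge weakly to $\omega$. Since the support of
$\omega$ is $L$, we conclude that $\max_j\rho_j\to0$.

{\it Step 4: $Y_j:=\log(1/(n\rho_j))$ has excess $m$.} Step 2 gives
$Y_j\le X(z_j)+1$. For the opposite direction, let $T\ge3$, suppose
that $X(z_j)>T$, and put $r_j:=\min(\rho_j/2,e^{-T}/n)$. In
$B(z_j,r_j)$ we have $\delta(z)\le\delta_j+2|z-z_j|$, and so $X>T-2$.
Moreover,
\[
(X(z_j)-T)^+-(Y_j+\log2-T)^+=\log\frac{r_j}{\delta_j}\le
C\int_{B(z_j,r_j)}\frac{dA}{\delta^2}.
\]
These disks have disjoint interiors. Thus \eqref{3.8} implies that
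\[
\E(X(z_j)-T)^+\le\E(Y_j+\log2-T)^++\frac C{T-2},
\]
which proves the assertion. The open disks of radii $\rho_j/2$ about
the points $z_j$ are disjoint, and each contains a part of $L$ of
length at least $\rho_j$. Hence $\E e^{-Y_j}=\sum_j\rho_j\le l$.
Together with \eqref{3.12}, this gives $\E|Y_j|\le C$.

{\it Step 5: control of overlaps.} Write $B_j:=B(z_j,2\rho_j)$. For
any $\rho>0$, the disks $B_j$ with $\rho\le\rho_j\le e\rho$ have
bounded overlap, because their centers are $\rho$-separated. We
construct disks $B_j'\subset B_j$ such that
\begin{equation} \label{3.13}
w_j:=n\,\omega(B_j')\ge c,\qquad
\sum_j\frac{1_{B_j'}(x)}{w_j}\le C,\quad x\in L.
\end{equation}
By \eqref{3.10} with $r=5\rho_j/4$ and by \eqref{3.4}, we have
$n\,\omega(B(z_j,3\rho_j/2))\ge c$. Let $t_j$ maximize the upper
semicontinuous function $(2-t)\,\omega(B(z_j,t\rho_j))$ on $[0,2]$.
Set $B_j':=B(z_j,t_j\rho_j)$ and $\eta_j:=1-t_j/2\in(0,1]$. Comparison
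with the values at $t=3/2$ and $t=t_j+\eta_j$ gives
\[
\eta_jw_j\ge c,\qquad n\,\omega(B(x,\eta_j\rho_j))\le2w_j,\quad
x\in B_j'.
\]
In particular, $w_j\ge c$. Fix $x\in L$, consider the indices $j$ with
$x\in B_j'$, and let $\rho$ be the least of the corresponding numbers
$\rho_j$. Then $n\,\omega(B(x,4\rho))\ge c$. We obtain
$w_j\ge c(\eta_j\rho_j/\rho)^{1/2}$ from \eqref{3.5} if
$\eta_j\rho_j\ge4\rho$, and from $w_j\ge c$ otherwise. Therefore
$w_j^3\ge c\rho_j/\rho$. The bounded overlap at each scale reduces the
sum in \eqref{3.13} to a convergent geometric series.

{\it Step 6: $Z_j:=\log(n\,s(B_j))$ is uniformly integrable.} For each
integer $i$, the sum of $s(B_j)$ over all $j$ with $i\le Y_j<i+1$ is
at most $C$. Thus $\E[e^{Z_j}/(1+Y_j^2)]\le C$, and Young's inequality
gives
\[
\E e^{Z_j/3}\le\E\frac{e^{Z_j}}{1+Y_j^2}+\E(1+Y_j^2)^{1/2}\le C.
\]
This takes care of $Z_j^+$. Next, we have $s(B_j)\ge
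\int_{B_j'}d\omega/\omega'$, so that Jensen's inequality yields
\[
-Z_j\le-\log w_j+\frac1{\omega(B_j')}\int_{B_j'}\log\omega'\,d\omega.
\]
It follows from \eqref{3.13} that
\[
\E(-Z_j-C-T)^+\le\sum_j\frac1{w_j}\int_{B_j'}(\log\omega'-T)^+d\omega
\le C\int_L(\log\omega'-T)^+d\omega,
\]
and the last integral tends to zero as $T\to\infty$.

{\it Step 7: conclusion.} The variables
\[
U_j:=\log\Theta(z_j,2\rho_j)=Y_j+Z_j-\log4
\]
are nonnegative and have excess $m$, by Steps 4 and 6. Since $\E
U_j=\E\min(U_j,T)+\E(U_j-T)^+$, it remains to show that $U_j\to0$ in
probability.

Fix $\eps>0$. Let $O_r$ be the union of the open disks of radius $2R$
about $z$, over all $z\in L$ and $R\le r$ with
$\log\Theta(z,R)>\eps$. At $s$-almost every $x\in L$, the measures
$R^{-1}s(x+R\,\cdot)$ converge weakly, as $R\to0$, to the length
measure on a line \cite[Theorem~2.83]{AFP}. For such $x$, let $R\to0$,
$z\in L$ and $|z-x|<2R$. The points $(z-x)/R$ can accumulate only on
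that line, because $\Theta\ge1$ for small radii, and hence
$\Theta(z,R)\to1$. This shows that $\omega(O_r)\to0$ as $r\to0$. If
$n$ is so large that all $2\rho_j\le r$, then $U_j>\eps$ implies
$B_j'\subset O_r$. By \eqref{3.13}, the proportion of such $j$ is
\[
\sum_{j:\,U_j>\eps}\frac{\omega(B_j')}{w_j}\le C\omega(O_r),
\]
which is as small as we please. \db

The proofs of Theorems \ref{thm2.1} and \ref{thm2.2} need some
preparation. Let $\HH$ be the upper half-plane, and put
$\Psi(u):=\psi(e^{2\pi iu})$ for $u\in\overline\HH$. We identify a
dyadic interval $I\subset[0,1)$ with the arc $\Psi(I)\subset L$, so
that $\omega(I)=|I|$. If $x_I$ is the midpoint of $I$, we write
\[
\Psi_I(t):=\Psi(x_I+|I|t/2),\qquad a_I:=\Psi_I(i),\qquad d_I:=d(a_I).
\]
The points $a_I$ are uniformly separated in the hyperbolic metric of
$G$. If $\hat I$ is the parent of $I$, then $a_I$ and $a_{\hat I}$ are
at a bounded hyperbolic distance, and $d_I\asymp d_{\hat I}$.

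Let $F$ be a sense-preserving bi-Lipschitz map of $\overline G$ into
$\C$. We mark by the subscript $F$ the objects associated with $F(G)$
and $F(\zeta)$, except that the harmonic measure $\omega_F$ is pulled
back to $L$, and $\omega_F':=d\omega_F/ds$. The map $\varphi_F\circ
F\circ\psi$ lifts to a quasiconformal self-map $H_F$ of $\HH$, with
\begin{equation} \label{3.14}
\Psi_F\circ H_F=F\circ\Psi,\qquad\omega_F(I)=|H_F(I)|.
\end{equation}
The defect of $F(G)$ is nonnegative, so that \eqref{3.1} gives the
entropy bound
\begin{equation} \label{3.15}
\int_L\omega_F'\log\omega_F'\,ds\le C.
\end{equation}
Here $C$ depends on $F$ only through its bi-Lipschitz constant.

Put $q(I):=s(I)/d_I$, and fix any positive integer $k_0>\log
q([0,1))$. For $k\ge k_0$, let $\cF_k$ be the family of maximal dyadic
intervals with $q(I)>e^k$, and let $\cF:=\bigcup_{k\ge k_0}\cF_k$.
This family does not depend on $F$. By increasing $k_0$, we can make
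all its members as short as we wish.

\begin{lemma} \label{lem3.1}
If $\sum_{I\in\cF}\omega_F(I)<\infty$, then $F(G)$ is a Smirnov
domain.
\end{lemma}

{\bf Proof.} The constants in this proof may depend on $F$. Since
$q(I)\le Cq(\hat I)$, each interval belongs to a bounded number of the
families $\cF_k$. The hypothesis therefore implies that $\log^+q^*\in
L^1(\omega_F)$, where $q^*(x):=\sup_{I\ni x}q(I)$. The function
$N(x):=\sup_{I\ni x}\omega_F(I)/s(I)$ satisfies $s(\{N>t\})\le1/t$,
and Young's inequality gives
\[
\tfrac12\,\omega_F'\log^+N\le\omega_F'\log^+\omega_F'+1+N^{1/2}.
\]
Thus $\log^+N\in L^1(\omega_F)$, by \eqref{3.15}.

The reflection of $H_F$ is quasisymmetric in the plane. Hence, for
$x\in[0,1)$ and $0<y\le1$, there is a dyadic $I\ni x$ with
$\omega_F(I)\asymp y$, and $H_F(x)+iy$ is at a bounded hyperbolic
distance from $H_F(x_I+i|I|/2)$. By \eqref{3.14}, the distance from
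$\Psi_F(H_F(x)+iy)$ to $F(L)$ is comparable to $d_I$. Now \eqref{3.2}
gives
\[
h_F\big(\Psi_F(H_F(x)+iy)\big)\le\log\frac{\omega_F(I)}{d_I}+C
\le\log^+N(x)+\log^+q^*(x)+C.
\]
So $h_F\circ\psi_F$ has an integrable majorant along the radii of $D$.
By Fatou's lemma, its value at the origin does not exceed the mean of
its boundary values. The defect vanishes by \eqref{3.1}. \db

\begin{lemma} \label{lem3.2}
We have $\sum_{J\in\cF}d_J\le C$. For every disk $B(z,r)$, the sum of
$d_J$ over all $J\in\cF$ with $a_J\in B(z,r)$ and $d_J\le r$ is at
most $Cr$.
\end{lemma}

{\bf Proof.} If a dyadic interval $I$ strictly contains a member of
$\cF_k$, then $e^k\ge q(I)$. The members $J$ of $\cF_k$ are disjoint
and satisfy $d_J<e^{-k}s(J)$. Consequently,
\begin{equation} \label{3.16}
\sum_{J\in\cF,\ J\subsetneq I}d_J\le\sum_{k:\,e^k\ge q(I)}e^{-k}s(I)
\le Cd_I.
\end{equation}
This proves the first statement, and allows us to assume that
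$r<d_{[0,1)}$ in the second. For each $J$ in the sum, let $I$ be its
smallest ancestor with $d_I>r$ or $a_I\notin B(z,2r)$. Then $d_I\le
Cr$ and $|a_I-z|\le Cr$. By \eqref{3.16}, it suffices to prove that
$\sum d_I\le Cr$, where the sum is over the distinct intervals $I$ so
obtained.

The disks $B(a_I,d_I/2)$ have bounded overlap, so only a bounded
number of these intervals have $d_I>r$. For each of the others, the
hyperbolic segment from $a_I$ to the point associated with one of the
children of $I$ meets the circle $\partial B(z,2r)$, at a point $b_I$
with $d(b_I)\asymp d_I$. The disks $B(b_I,d(b_I)/2)$ also have bounded
overlap, since each lies within a bounded hyperbolic distance of
$a_I$. Each of them contains an arc of that circle of length at least
$cd_I$, and the estimate follows. \db

The next lemma describes the response of harmonic measure to a small
deformation. Let $I^-$ and $I^+$ be the left and right halves of $I$.
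For a Lipschitz function $f:\C\to\C$, set
\[
\Lambda_I(f):=\frac4\pi\re\int_{\HH}f_{\bar z}(\Psi_I(t))\,
\frac{\overline{\Psi_I'(t)}}{\Psi_I'(t)}\,\frac{dA(t)}{t^3-t}.
\]
The kernel is integrable, so that $|\Lambda_I(f)|\le C\Lip f$.

\begin{lemma} \label{lem3.3}
The following statements hold uniformly for all sufficiently short
dyadic intervals $I$.
\begin{enumerate}
\item[\rm(a)] If $F(z)=z+f(z)$ with $\Lip f\le1/4$, then
\[
\omega_F(I^-)/\omega_F(I^+)=1+\Lambda_I(f)+O\big((\Lip f)^2\big).
\]
\item[\rm(b)] For each $\delta>0$ there is $A=A(\delta)$ such that
\[
|\Lambda_I(f)|\le\delta\Lip f+\frac A{d_I}\max_{B(a_I,Ad_I)}|f|.
\]
\item[\rm(c)] There is a function $f_I$ with $\Lip f_I\le1$,
$|f_I(z)|\le\min(d_I,d_I^2/|z-a_I|)$ and $\Lambda_I(f_I)\ge c_0>0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} (a) Let $w^\kappa$ be the quasiconformal map of the plane
with complex dilatation $\kappa$ that fixes $0$ and $1$. By the theorem
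of Ahlfors and Bers (see \cite{AB} and \cite[Chap.~V]{Ah}),
$w^\kappa(-1)$ is a bounded holomorphic function of $\kappa$ for
$\|\kappa\|_\infty<1/2$. Its first variation gives
\[
w^\kappa(-1)=-1-\frac2\pi\int_\C\frac{\kappa(t)\,dA(t)}{t^3-t}
+O(\|\kappa\|_\infty^2),\qquad\|\kappa\|_\infty\le1/3.
\]
Normalize $H_F(x_I+|I|t/2)$ by a real affine map so that it fixes $0$
and $1$, and extend it by reflection. By \eqref{3.14}, the result is
$w^\kappa$ with $\kappa(\bar t)=\overline{\kappa(t)}$ and
\[
\kappa=\Big(\frac{f_{\bar z}}{1+f_z}\circ\Psi_I\Big)\,
\frac{\overline{\Psi_I'}}{\Psi_I'}\quad\mbox{in }\HH.
\]
The ratio in (a) equals $-w^\kappa(-1)$, and (a) follows.

(b) Choose $\chi\in C_c^\infty(\HH)$ with
$(4/\pi)\int_\HH|1-\chi|\,|t^3-t|^{-1}dA\le\delta$. The part of
$\Lambda_I(f)$ with the factor $1-\chi$ is at most $\delta\Lip f$ in
modulus. Since
$(f_{\bar z}\circ\Psi_I)\overline{\Psi_I'}=(f\circ\Psi_I)_{\bar t}$,
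integration by parts turns the other part into
\[
-\frac4\pi\re\int_\HH\frac{\chi_{\bar t}\cdot(f\circ\Psi_I)}
{(t^3-t)\,\Psi_I'}\,dA.
\]
On the support of $\chi$, the distortion theorem gives
$|\Psi_I'|\asymp d_I$ and $|\Psi_I-a_I|\le Cd_I$, with constants
depending on $\chi$ but not on $I$. This proves (b).

(c) Take $f_I(z):=\lambda\,\overline{(z-a_I)}$ in $B(a_I,d_I)$, and
$f_I(z):=\lambda d_I^2/(z-a_I)$ elsewhere, where $|\lambda|=1$.
Changing variables, we obtain
\[
\Lambda_I(f_I)=\frac4\pi\re\Big(\lambda\int_{B(a_I,d_I)}Q\,dA\Big),
\qquad
Q(z):=\sum_{t\in\Psi_I^{-1}(z)}\frac1{(t^3-t)\,\Psi_I'(t)^2}.
\]
The function $Q$ is integrable and holomorphic in
$G\setminus\{\zeta\}$, and $\zeta\notin B(a_I,d_I)$ if $I$ is short.
Thus $\Lambda_I(f_I)=4d_I^2|Q(a_I)|$ for a suitable $\lambda$. The
preimages of $a_I$ are the points $i+2k/|I|$ with integer $k$, and
$\Psi_I'$ has the same value at all of them. Therefore
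$Q(a_I)=\Psi_I'(i)^{-2}\big(i/2+O(|I|^3)\big)$. Since
$|\Psi_I'(i)|\asymp d_I$, we obtain (c). \db

{\bf Proof of Theorem \ref{thm2.1}.} The main task is to find, for a
given $\eps\in(0,1/4)$, a Lipschitz function $f$ with
$\max(\sup|f|,\Lip f)\le\eps$ such that $z+f(z)$ maps $G$ onto a
Smirnov domain. Take $k_0$ so large that Lemma \ref{lem3.3} applies to
all $I\in\cF$, and let $\cG\subset\cF$ be a finite subfamily. We use
parameters $\delta>0$, $R\ge\max(A(\delta),10)$, $\gamma\in(0,1/2)$
and $\beta>0$, which will be chosen independently of $\cG$. The
constants $c$ and $C$ depend neither on these parameters nor on $\cG$.

{\it Step 1: deformations that can be added together.} Order $\cG$ so
that $d_I$ is nonincreasing. Let $S_I$ be the closed square centered
at $a_I$, with sides of length $2Rd_I$ parallel to the axes. Call $J$
a {\it follower} of $I$ if it comes after $I$ and $S_J\cap
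S_I\ne\emptyset$. By Lemma \ref{lem3.2}, the sum of $d_J$ over the
followers of $I$ is at most $CRd_I$. Fix an integer $N\ge CR^3$. We
assign colors $k(I)\in\{1,\ldots,N\}$ to the intervals, starting from
the last one, and always choosing the color that contributes least to
this sum. Then
\begin{equation} \label{3.17}
\sum_{J\text{ follower of }I,\ k(J)=k(I)}d_J\le d_I/R^2.
\end{equation}

Let $E_1$ and $E_2$ be the projections onto the two axes of the union
of the squares $S_J$ occurring in \eqref{3.17}. Each has length at
most $2d_I/R$. The map
\[
P_I(x+iy):=a_I+\int_{\re a_I}^x(1-1_{E_1}(t))\,dt
+i\int_{\im a_I}^y(1-1_{E_2}(t))\,dt
\]
is $1$-Lipschitz, is constant on each of these squares, and satisfies
$|P_I(z)-z|\le4d_I/R$. Let $0\le\chi_I\le1$ be equal to $1$ on
$B(a_I,Rd_I/4)$ and to $0$ outside $B(a_I,Rd_I/2)$, with
$\Lip\chi_I\le4/(Rd_I)$. The function $e_I:=(\chi_If_I)\circ P_I$ is
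supported in the interior of $S_I$, and
\begin{equation} \label{3.18}
\Lip e_I\le2,\qquad|e_I|\le d_I,\qquad|e_I-f_I|\le12d_I/R.
\end{equation}
It is constant on $S_J$ for every later $J$ of the same color.
Therefore, at almost every $z$ and within one color, only the last $I$
with $z\in S_I$ can have $\nabla e_I(z)\ne0$. It follows that {\it any
sum $\sum\pm e_I$ over distinct intervals of one color is
$2$-Lipschitz}.

{\it Step 2: the random map.} Let $\sigma=(\sigma_I)_{I\in\cG}$ be
independent uniformly distributed signs, and put
\[
f_\sigma:=\beta\sum_{I\in\cG}\gamma^{k(I)}\sigma_Ie_I.
\]
Then $\Lip f_\sigma\le2\beta$, and $\sup|f_\sigma|\le C\beta$ by Lemma
\ref{lem3.2}. We write $\omega_\sigma$ for the measure $\omega_F$ of
the map $F(z)=z+f_\sigma(z)$.

From now on, order $\cG$ by increasing color, keeping the previous
order within each color. For a fixed $I$, we have
\[
f_\sigma=f^{<}+\beta\gamma^{k(I)}(\sigma_If_I+u_1+u_2).
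\]
Here $f^{<}$ is the sum of the terms preceding $I$. The function $u_1$
is the sum of $\sigma_I(e_I-f_I)$ and the later terms $\sigma_Je_J$ of
the same color, and $u_2$ accounts for the higher colors. By Step 1,
\eqref{3.17} and \eqref{3.18},
\[
\Lip u_1\le3,\qquad\max_{S_I}|u_1|\le13d_I/R,\qquad\Lip u_2\le4\gamma.
\]
Lemma \ref{lem3.3}(b) gives
\[
|\Lambda_I(u_1+u_2)|\le3\delta+13A(\delta)/R+C\gamma.
\]
Choose $\delta$, and then $R$ and $\gamma$, to make this at most
$c_0/4$. This fixes $N$. Then choose $\beta$ so small that
$\max(\sup|f_\sigma|,\Lip f_\sigma)\le\eps$, and that the error
$O(\beta^2)$ in Lemma \ref{lem3.3}(a) is at most
$c_0\beta\gamma^N/4$. For every $\sigma$, we obtain
\begin{equation} \label{3.19}
\sigma_I\Big(\frac{\omega_\sigma(I^-)}{\omega_\sigma(I^+)}-b_I\Big)
\ge\eta:=\frac{c_0\beta\gamma^N}2,
\end{equation}
where $b_I:=1+\Lambda_I(f^<)$ depends only on the signs preceding $I$.
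Since $\Lip f^<\le2\beta$ as well, we may take $\beta$ so small that
both $b_I$ and the ratio in \eqref{3.19} lie in $[1/2,2]$.

{\it Step 3: the entropy estimate.} Fix $I$ and the preceding signs.
Let $v_\pm$ be the average of $\omega_\sigma'$ over the later signs,
with $\sigma_I=\pm1$. Multiply \eqref{3.19} by
$\omega_\sigma(I^+)\ge\omega_\sigma(I)/3$, average, and add the two
resulting inequalities. This gives
\[
2\int_I|v_+-v_-|\,ds\ge\int_L(1_{I^-}-b_I1_{I^+})(v_+-v_-)\,ds
\ge\frac\eta3\int_I(v_++v_-)\,ds.
\]
For $\Phi(x):=x\log x$, we have
\[
\frac{\Phi(x)+\Phi(y)}2-\Phi\Big(\frac{x+y}2\Big)\ge
\frac{(x-y)^2}{8(x+y)}.
\]
Hence the Cauchy-Schwarz inequality yields
\[
\int_L\Big(\frac{\Phi(v_+)+\Phi(v_-)}2-
\Phi\Big(\frac{v_++v_-}2\Big)\Big)\,ds\ge
c\eta^2\int_I\frac{v_++v_-}2\,ds.
\]
Average over the preceding signs, and sum over $I\in\cG$. The left
sides telescope, as in the chain rule for entropy, and we get
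\[
c\eta^2\,\E\sum_{I\in\cG}\omega_\sigma(I)\le
\E\int_L\Phi(\omega_\sigma')\,ds-\int_L\Phi(\E\omega_\sigma')\,ds\le C,
\]
by \eqref{3.15} and the bound $\Phi\ge-1/e$. Thus some choice of signs
satisfies $\sum_{I\in\cG}\omega_\sigma(I)\le C/\eta^2$.

Let $\cG$ increase to $\cF$. A subsequence of the chosen functions
converges locally uniformly to a function $f$ with $\max(\sup|f|,\Lip
f)\le\eps$. Put $F(z)=z+f(z)$. The boundary parametrizations converge
uniformly, and so do the Riemann maps on $\overline D$, by Rad\'o's
theorem \cite[Chap.~2]{Po}. Hence $\omega_\sigma(I)\to\omega_F(I)$ for
each $I$. It follows that $\sum_{I\in\cF}\omega_F(I)\le C/\eta^2$, and
$F(G)$ is a Smirnov domain by Lemma \ref{lem3.1}.

{\it Step 4: passage to $C^1$ maps.} Write $m(F):=m(F(G),F(\zeta))$.
Suppose that $F_j$ and $F$ are bi-Lipschitz maps of the plane, and
that $F_j\to F$ uniformly. The conformal radii converge, and testing
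\eqref{1.3} with a fixed polynomial shows that
\begin{equation} \label{3.20}
\limsup_{j\to\infty}m(F_j)\le m(F)+
\limsup_{j\to\infty}\log\Lip(F_j\circ F^{-1}).
\end{equation}
In particular, the defect is upper semicontinuous on $\cU$, and the
sets $\cU_k:=\{f\in\cU:m(\mathrm{id}+f)<1/k\}$ are open.

To see that they are dense, take $f_0\in\cU$ and put
$F_0:=\mathrm{id}+f_0$. Let $f$ be the function given by Steps 1--3
for the domain $F_0(G)$, and let $f_j\to f$ be its mollifications, so
that $\|f_j\|\le\eps$. By \eqref{3.20},
\[
\limsup_{j\to\infty}m\big((\mathrm{id}+f_j)\circ F_0\big)\le
\log\frac{1+\eps}{1-\eps}.
\]
Also, $(\mathrm{id}+f_j)\circ F_0-F_0=f_j\circ F_0$ has norm at most
$2\eps$. As $\eps$ is arbitrary, $f_0$ lies in the closure of every
$\cU_k$. By Baire's theorem, $\bigcap_k\cU_k$ is a dense $G_\delta$
subset of $\cU$. \db

{\bf Proof of Theorem \ref{thm2.2}.} We take for $G=G_0$ the domain of
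Duren, Shapiro and Shields \cite{DSS} generated by Kahane's measure
\cite{Ka} (see also \cite[Chap.~VII]{GM}). Define integers $S(I)$ on
the $4$-adic intervals, starting with $S([0,1))=1$. If $S(I)=k>0$, the
four quarters of $I$ receive the values $k-1,k+1,k+1,k-1$, in this
order. If $S(I)=0$, they all receive $0$. Kahane showed that
$\nu(I)=S(I)|I|$ defines a singular probability measure on
$\mathbb{R}/\mathbb{Z}$, such that $|\nu(I)-\nu(I')|\le C|I|$ for
adjacent intervals of equal length. For a small $\alpha\in(0,1)$, the
function $\psi$ with $\psi(0)=0$ and
\[
\psi'(w)=\exp\Big(-\alpha\int_0^1
\frac{e^{2\pi ix}+w}{e^{2\pi ix}-w}\,d\nu(x)\Big)
\]
maps $D$ conformally onto a quasidisk $G_0$. Its boundary is
rectifiable, $s=2\pi\omega$, and $m(G_0,0)=\alpha>0$.

The averages of $\nu$ over concentric intervals $I$ and $J$ differ by
at most $C(1+|\log(|J|/|I|)|)$. Writing the Poisson integral as a mean
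of such averages, we obtain the standard estimate
\begin{equation} \label{3.21}
d_I/|I|\asymp|\Psi'(x_I+i|I|/2)|\asymp\exp\big(-\alpha\nu(I)/|I|\big).
\end{equation}
Thus $q(I)\le C$ whenever $\nu(I)=0$. Let $\cA$ be the family of
$4$-adic intervals with $S(I)>0$. For large $k_0$, each member of
$\cF$ belongs to $\cA$ or is a half of a member of $\cA$. Composing
$F$ with a reflection if necessary, we may assume that it is
sense-preserving. It is bi-Lipschitz on $\overline{G_0}$, and by Lemma
\ref{lem3.1} it suffices to prove that
\begin{equation} \label{3.22}
\sum_{I\in\cA}\omega_F(I)<\infty.
\end{equation}

We claim that there is a positive integer $p$ such that every
$I\in\cA$ with $|I|\le4^{-p}$ satisfies
\begin{equation} \label{3.23}
\sum_J\Big|\frac{\omega_F(J)}{\omega_F(I)}-4^{-p}\Big|\ge\frac1p,
\end{equation}
where $J$ runs over the $4^p$ equal parts of $I$. Suppose, on the
contrary, that for each $p$ this fails for some $I_p\in\cA$ with
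$|I_p|\le4^{-p}$. Let $T_p$ be the increasing affine map of $[0,1)$
onto $I_p$. With $y_p:=\Psi(T_p(0))$, define
\[
\Psi_p:=\frac{\Psi\circ T_p-y_p}{d_{I_p}},\qquad
F_p(z):=\frac{F(y_p+d_{I_p}z)-F(y_p)}{d_{I_p}}.
\]
Let $H_p$ be $H_F\circ T_p$, normalized by a real affine map to fix
$0$ and $1$. The maps $\psi$ and $H_F$ have quasiconformal extensions
to the plane. Hence, along a subsequence, $\Psi_p\to\Psi_\infty$ and
$H_p^{\pm1}\to H_\infty^{\pm1}$ locally uniformly on $\overline\HH$.
We may also assume that $y_p\to y\in L$. Then $F_p(z)\to az+b\bar z$
locally uniformly, where $b=F_{\bar z}(y)\ne0$.

The functions $F_p\circ\Psi_p\circ H_p^{-1}$ are holomorphic in $\HH$,
by \eqref{3.14}. So is their limit $\Xi$, which is continuous on
$\overline\HH$. The failure of \eqref{3.23} implies that $H_\infty$ is
the identity on $[0,1]$. Therefore
\[
\overline{\Psi_\infty(t)}=\frac{\Xi(t)-a\Psi_\infty(t)}b,\qquad
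0\le t\le1.
\]
The right side is holomorphic in $\HH$. By reflection and Morera's
theorem, $\Psi_\infty$ continues holomorphically across $(0,1)$.

Now start from $I_p$ and pass to the second quarter $n$ times. This
increases $S$ by $n$. The preimage of the resulting interval under
$T_p$ has length $4^{-n}$, contains $1/3$, and does not depend on $p$.
Let $t_n$ be the point at height $4^{-n}/2$ above its midpoint. By
\eqref{3.21}, $|\Psi_p'(t_n)|\asymp e^{-\alpha n}$ uniformly in $p$
and $n$. Letting $p\to\infty$, we get
\[
|\Psi_\infty'(t_n)|\asymp|t_n-1/3|^{\alpha/\log4}.
\]
This is impossible for a function holomorphic at $1/3$, because
$0<\alpha/\log4<1$. The claim is proved.

Finally, consider the sums
\[
\Sigma_n:=\sum_{|I|=4^{-n}}\omega_F(I)\log\frac{\omega_F(I)}{|I|}
\]
over the $4$-adic intervals. They are nonnegative and bounded, by
Jensen's inequality, \eqref{3.15} and the identity $s=2\pi\omega$.
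Apply Pinsker's inequality $\sum u_k\log(u_k/v_k)\ge
\frac12(\sum|u_k-v_k|)^2$, for probability vectors, inside each
interval of length $4^{-n}$. Together with \eqref{3.23}, it gives
\[
\Sigma_{n+p}-\Sigma_n\ge\frac1{2p^2}
\sum_{I\in\cA,\ |I|=4^{-n}}\omega_F(I),\qquad n\ge p.
\]
Summation over $n$ yields \eqref{3.22}. \db

\end{document}
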